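\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\sm}{\mathrm{sm}}

\title{\scshape On the arithmetic of intersections of\\ three quadrics with a rational point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

This paper proves the following conjecture for all $n\geq 9$, and a weaker form of it for $n=8$ and for general $X$ when $n=7$.

\begin{conjecture}\label{conj}
Let $k$ be a number field and $X\subset\bbP^n_k$, $n\geq 6$, a smooth complete intersection of three quadrics with a $k$-point. Then $X$ satisfies weak approximation, that is, $X(k)$ is dense in $\prod_v X(k_v)$.
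\end{conjecture}

Such an $X$ is a Fano variety whose Brauer group comes from $k$, so this is a special case of Colliot-Th\'el\`ene's conjecture on rationally connected varieties \cite{Co}. The earlier results, none of which assumes a rational point, are these:

\begin{itemize}
\item[(a)] Weak approximation holds for large $n$ (Skinner \cite{Ski}; see also Im and Larsen \cite{IL}).
\item[(b)] The Hasse principle and weak approximation hold for $n\geq 18$ (Heath-Brown \cite{HB2}).
\item[(c)] For $k=\mathbb Q$, the circle method applies to $R$ quadratic forms in $4R+1$ or more variables, which here means $n\geq 12$ (Kim and Yeon \cite{KY}).
\end{itemize}

The circle method meets the square-root barrier at $4R$ variables. The other classical approach is to restrict two of the forms to a large linear space on the third quadric, and this costs about half of the variables. We use the rational point instead, and eliminate one equation at the cost of three variables.

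\begin{theorem}\label{A}
Let $k$ be a number field and $X\subset\bbP^n_k$, $n\geq 9$, a smooth complete intersection of three quadrics with a $k$-point. Then $X$ satisfies weak approximation.
\end{theorem}

\begin{theorem}\label{B}
Let $k$ be a number field and $X\subset\bbP^n_k$ a smooth complete intersection of three quadrics with a $k$-point. Suppose that $n=8$, or that $n=7$ and the net of quadrics contains no form of rank $6$ over $\bar k$. Then there are a finite set $S_0$ of places and a non-empty open and closed subset $\Omega\subset\prod_{v\in S_0}X(k_v)$ such that the closure of $X(k)$ in $\prod_vX(k_v)$ is
$$\Omega\times\prod_{v\notin S_0}X(k_v).$$
\end{theorem}

In particular, the varieties in Theorem \ref{B} satisfy weak weak approximation. At a real place the closure of $X(k)$ is a union of connected components, as Mazur \cite{Ma} predicted for $k=\mathbb Q$. We do not prove that $\Omega$ is the whole product, so Conjecture \ref{conj} is not settled here for $n\leq 8$. Nor do we prove the Hasse principle.

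The arithmetic input is the following collection of known results on two quadrics. The case $m=6$ of (i) is very recent. It is used for the case $n=9$ of Theorem \ref{A}.

\begin{theorem}\label{input}
Let $k$ be a number field and $Z\subset\bbP^m_k$, $m\geq 4$, a non-conical geometrically integral complete intersection of two quadrics.
\begin{itemize}
\item[(i)] If $Z$ is smooth and $m\geq 6$, then $Z$ satisfies the Hasse principle.
\item[(ii)] Suppose that $Z$ is smooth and has a $k$-point. If $m=4$, suppose also that the determinant of the pencil is irreducible over $k$. Then $Z$ satisfies weak approximation.
\item[(iii)] If $P\in Z_{\sm}(k)$ and $S$ is a finite set of places, then the closure of $Z_{\sm}(k)$ in $\prod_{v\in S}Z_{\sm}(k_v)$ contains a neighbourhood of $P$.
\end{itemize}
\end{theorem}

\begin{proof}
Part (i) is proved in \cite{CSS} for $m\geq 8$, in \cite{HB1} for $m=7$ and in \cite{P6} for $m=6$.

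If $Z$ has a smooth $k$-point, then the rational points of a smooth proper model are dense in its Brauer--Manin set. For $m\geq 6$ see \cite[3.11]{CSS}. For $m=5$ see \cite{CoSk}, and also \cite{P6} in the singular case. For $m=4$ see \cite{SbSk} in the smooth case, and \cite[3.15, 9.7]{CSS} and \cite{CrTs} in the singular case. The Brauer group of the model is finite modulo constants, so the Brauer--Manin set is open. This gives (iii). Under the hypotheses of (ii) the Brauer group consists of constants (for $m=4$ by \cite[3.19]{CSS}), and (ii) follows.
\end{proof}

Projection from the tangent space at a point $x\in X$ fibres $X$ over $\bbP^2$. The general fibres are birational to intersections of two quadrics in $\bbP^{n-3}$. They parametrize the lines through $x$ on the intersections of two quadrics that contain $X$. This construction is classical. The closest arithmetic use of such varieties of lines is in the paper of Browning, Chan and Rome \cite{BCR} on rational lines on pairs of quadrics.

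Theorem \ref{A} follows from this fibration by the method of \cite{CSS} and \cite{Sk}. For $n=7,8$ we cannot appeal to the Hasse principle on the fibres. However, a general tangent direction at $x$ is itself a rational point on one fibre. We move along such fibres, changing the centre of projection each time. Iterating a construction in order to reach all local points is an idea that Swinnerton-Dyer \cite{SD} used for cubic surfaces. To obtain an open closure we must be able to leave, and to return to, \emph{every} point of $X$. For $n=7$ we also need fibres with trivial Brauer group. We find them with Ekedahl's form of Hilbert's irreducibility theorem, as in Salberger \cite[\S3]{Sb}.

\section{Projection from a tangent space}

Except in Lemmas \ref{move} and \ref{split}, the ground field in this section is any field of characteristic $0$. Geometric assertions are checked over its algebraic closure.

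Write $\bbP^n=\bbP(V)$, and let $X$ be defined by a quadratic map $Q\colon V\to W$ with $\dim W=3$. Put $B(u,u')=Q(u+u')-Q(u)-Q(u')$. We use the same letter for a point and for a vector representing it. Smoothness of $X$ means that
\begin{equation}\tag{$*$}\label{smooth}
B(x,\cdot)\colon V\to W\ \text{ is surjective for every geometric point } x\in X.
\end{equation}
For $0\neq\lambda\in W^*$ put $Q_\lambda=\lambda\circ Q$, $B_\lambda=\lambda\circ B$ and $\Delta(\lambda)=\det Q_\lambda$. We regard $t\in\bbP(W)$ as a line in $W$. The forms $Q_\lambda$ with $\lambda(t)=0$ make up a pencil, with base locus
$$Y_t=\{u\in\bbP(V):Q(u)\in t\}\supset X.$$

\begin{lemma}\label{net}
Let $n\geq 3$.
\begin{itemize}
\item[(i)] For general $t$, the scheme $Y_t$ is smooth of codimension $2$. In particular $\Delta\neq0$.
\item[(ii)] Each $Q_\lambda$ has corank at most $2$. Equality holds at only finitely many points of $\bbP(W^*)$.
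\item[(iii)] The curve $\Delta=0$ is smooth at the points where $Q_\lambda$ has corank $1$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) By \eqref{smooth}, $Y_t$ is smooth along $X$. Its complement $Y_t\setminus X$ is a fibre of $Q\colon\bbP(V)\setminus X\to\bbP(W)$, so generic smoothness applies. When $Y_t$ is smooth, the determinant of its pencil has $n+1$ simple zeros. The corresponding forms have corank $1$, and their kernels span $V$ \cite[2.1]{Re}.

(ii) By \eqref{smooth}, the kernel $N$ of $Q_\lambda$ contains no non-trivial zero of $Q$. On $N$ the equation $Q=0$ consists of two quadratic conditions, so $\dim N\leq2$. Suppose that $\dim N=2$ along a curve. Let $\lambda$ be a smooth point of this curve and $\mu$ a second point on its tangent line. Differentiating along the curve shows that $Q_\mu$ vanishes on $N$. Only one condition then remains on $N$, and it has a non-trivial zero. This is a contradiction.

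(iii) If $e$ spans $N$, then the differential of $\Delta$ at $\lambda$ is a non-zero multiple of $\mu\mapsto Q_\mu(e)$, and $Q(e)\neq0$.
\end{proof}

From now on we assume:
\begin{equation}\tag{H}\label{H}
n\geq 8,\quad\text{or}\quad n=7\text{ and no $Q_\lambda$ has corank $2$.}
\end{equation}
For a point $x\in X$ put
$$T_x=\{u:B(x,u)=0\}/\langle x\rangle,\qquad E_{x,t}=\{u:B(x,u)\in t\}/\langle x\rangle,$$
$$H_{x,\lambda}=\{u:B_\lambda(x,u)=0\}/\langle x\rangle .$$
These spaces have dimensions $n-3$, $n-2$ and $n-1$. If $\lambda(t)=0$, then $T_x\subset E_{x,t}\subset H_{x,\lambda}$, and $Q_\lambda$ induces a form on each of them. If $Q_\lambda$ has corank $c$ on $V$, then it has corank $c$ on $H_{x,\lambda}$. Its corank is therefore at most $c+1$ on $E_{x,t}$, and at most $c+2$ on $T_x$. Define
$$Z_{x,t}=\{u\in\bbP(E_{x,t}):Q(u)\in t\},\qquad F_x=\{w\in\bbP(T_x):Q(w)=0\}.$$
Thus $Z_{x,t}\subset\bbP^{n-3}$ is cut out by two quadrics, and $F_x$ is the scheme of lines on $X$ through $x$. There are two rational maps
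$$\pi_x\colon X\dashrightarrow\bbP(W),\quad y\mapsto B(x,y),\qquad\qquad
\sigma_x\colon\bbP(T_x)\dashrightarrow\bbP(W),\quad w\mapsto Q(w).$$
We consider them only on the open sets where the displayed vectors are non-zero. We have
$$\sigma_x^{-1}(t)=\big(Z_{x,t}\cap\bbP(T_x)\big)\setminus F_x .$$
Hence, if $\sigma_x$ is smooth at $w$ and $t=\sigma_x(w)$, then $w$ is a smooth point of $Z_{x,t}$.

Choose a generator $\tau$ of $t$. For $u\in Z_{x,t}$ write $Q(u)=a(u)\tau$ and $B(x,u)=b(u)\tau$. The vector $\rho(u)=b(u)u-a(u)x$ depends only on $u$ modulo $x$, and $Q(\rho(u))=0$. This defines a morphism
$$\rho\colon Z_{x,t}\setminus F_x\longrightarrow X.$$
It contracts $\sigma_x^{-1}(t)$ to $x$. It maps $Z_{x,t}\setminus\bbP(T_x)$ isomorphically onto $\pi_x^{-1}(t)$, the inverse being projection from $x$.

The first part of the next lemma is also contained in \cite[Lemma 2.2]{BCR}.

\begin{lemma}\label{fibres}
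Let $x$ be any point of $X$.
\begin{itemize}
\item[(i)] If $Y_t$ is smooth, then the pencil defining $Z_{x,t}$ contains a non-degenerate form, and $Z_{x,t}$ is a non-conical geometrically integral complete intersection.
\item[(ii)] If $n\geq8$, then $Z_{x,t}$ is a geometrically integral complete intersection for all but finitely many $t$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that all non-trivial combinations of two forms have rank at least $3$, and that one has rank at least $5$. Then the forms have no common factor, and by \cite[1.11]{CSS} they define a geometrically integral complete intersection.

(i) The kernels of the singular forms in the pencil of $Y_t$ span $V$. So one of these forms, say $Q_\lambda$, has a kernel vector $e$ with $B(x,e)\notin t$. The kernel of $Q_\lambda$ on $H_{x,\lambda}$ is spanned by $e$, and $E_{x,t}$ is a complement to it. Hence $Q_\lambda$ is non-degenerate on $E_{x,t}$, of rank $n-2\geq5$. In particular $Z_{x,t}$ is not a cone. All forms of the pencil have rank at least $n-4\geq3$ on $E_{x,t}$.

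(ii) By Lemma \ref{net}(ii), all forms of the pencil have rank at least $n-5\geq3$ on $E_{x,t}$. Unless the line $\lambda(t)=0$ is a component of $\Delta=0$, one of them has rank at least $n-3\geq5$.
\end{proof}

An integral complete intersection of two quadrics of positive dimension lies in no hyperplane. So (i) shows that $\pi_x$ is dominant for every $x$.

\begin{lemma}\label{dominant}
The map $\sigma_x$ is dominant for every $x\in X$.
\end{lemma}

\begin{proof}
Put $d=\dim T_x=n-3$, and let $q_\lambda$ be the form induced by $Q_\lambda$ on $T_x$. By \eqref{H} its corank is less than $d$, so no $q_\lambda$ is zero. By Lemma \ref{fibres}(i), some $q_\lambda$ has corank at most $1$. The same then holds for general $\lambda$.

Suppose that $\sigma_x$ is not dominant. Then the differential of $Q\colon T_x\to W$ is nowhere surjective. This means that
$$I=\{(\lambda,w)\in\bbP(W^*)\times\bbP(T_x):w\in\ker q_\lambda\}$$
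maps onto $\bbP(T_x)$, so $\dim I\geq d-1\geq3$. The part of $I$ above a dense open subset of $\bbP(W^*)$ has dimension at most $2$. All fibres of $I\to\bbP(W^*)$ have dimension at most $d-2$. Hence $q_\lambda$ has rank $1$ along a curve.

The three-dimensional space of forms $q_\lambda$ therefore contains four pairwise non-proportional squares $l_1^2,\dots,l_4^2$. The first three are linearly independent, so they span this space. If $l_1,l_2,l_3$ were independent, the combination $l_4^2$ of their squares would have rank at least $2$. So they are dependent, and every $q_\lambda$ has rank at most $2<d-1$. This is a contradiction.
\end{proof}

\begin{lemma}\label{general}
There is a dense open subset $X_0\subset X$ with the following properties for $x\in X_0$. The scheme $F_x$ is smooth of codimension $3$ in $\bbP(T_x)$. For general $t$, both $Z_{x,t}$ and $Z_{x,t}\cap\bbP(T_x)$ are smooth complete intersections of two quadrics.
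\end{lemma}

\begin{proof}
All lines through a general point $x$ are free \cite[II.3.10--11]{Ko}, and they have anticanonical degree $n-5$. So $F_x$ is smooth of dimension $n-7$. The equations of $Z_{x,t}$, and those of $Z_{x,t}\cap\bbP(T_x)$, are among the equations of $F_x$ in $\bbP(V/\langle x\rangle)$. Both schemes are therefore smooth along $F_x$. At the remaining points, apply generic smoothness to $\sigma_x$ and $\pi_x$.
\end{proof}

The last two lemmas concern a number field $k$.

\begin{lemma}\label{move}
For each finite set $S$ of places, $X_0(k)$ is dense in $X(k)$ for the topology of $\prod_{v\in S}X(k_v)$.
\end{lemma}

\begin{proof}
We may assume that $S$ is non-empty. Let $x\in X(k)$. By Lemma \ref{dominant} we can choose $w\in\bbP(T_x)(k)$ such that $\sigma_x$ is smooth at $w$ and such that, for $t=\sigma_x(w)$, the variety $Y_t$ is smooth and $\pi_x^{-1}(t)$ meets $X_0$. By Lemma \ref{fibres}(i) and Theorem \ref{input}(iii), the smooth point $w\in Z_{x,t}(k)$ is a limit of $k$-points of the dense open subset $\rho^{-1}(X_0)$. Their images tend to $\rho(w)=x$.
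\end{proof}

\begin{lemma}\label{split}
Let $f\colon M\to N$ be a smooth morphism of $k$-varieties, with $N$ proper. Suppose that the fibre over every scheme point of $N$ has a geometrically integral component over the residue field of that point. Then $M(k_v)\to N(k_v)$ is surjective for almost all $v$.
\end{lemma}

\begin{proof}
This is the usual argument of the fibration method, cf.\ \cite{Sk}. By noetherian induction, $N$ has a finite stratification such that the part of $M$ above each stratum contains an open subset with geometrically integral fibres. Spread these data out over a ring of $S$-integers, keeping $f$ smooth and $N$ proper. For almost all $v$, the Lang--Weil estimates show that $f$ is surjective on points with values in the residue field. Every $k_v$-point of $N$ is integral, so Hensel's lemma gives the assertion.
\end{proof}

\section{Intersections of three quadrics in $\bbP^n$, $n\geq9$}

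\begin{theorem}\label{transfer}
Let $k$ be a number field and $n\geq8$. Suppose that smooth complete intersections of two quadrics in $\bbP^{n-3}_k$ satisfy the Hasse principle. Then every smooth complete intersection of three quadrics $X\subset\bbP^n_k$ with a $k$-point satisfies weak approximation.
\end{theorem}

\begin{proof}
By Lemma \ref{move} there is a point $x\in X_0(k)$. By Lemmas \ref{dominant} and \ref{general} there is $w\in\bbP(T_x)(k)$ such that $Z_{x,t_1}$ is smooth, where $t_1=\sigma_x(w)$. This variety contains the $k$-point $w$.

Let $S$ be a finite set of places, and let $N_v\subset X(k_v)$ be non-empty and open for $v\in S$. After shrinking $N_v$, we may assume that $\pi_x$ is defined and smooth on it. Then $O_v=\pi_x(N_v)$ is open in $\bbP(W)(k_v)$. Choose a $k$-point $t_0\neq t_1$ of $\bbP(W)$ which lies in every $O_v$. We can choose it so that the line $L$ through $t_0$ and $t_1$ misses the finitely many $t$ for which $Z_{x,t}$ is not a geometrically integral complete intersection (Lemma \ref{fibres}(ii)).

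The smooth loci of the varieties $Z_{x,t}$, $t\in L$, form a smooth family over $L$ with geometrically integral fibres. By Lemma \ref{split} there is a finite set $S'\supset S$ such that $Z_{x,t}(k_v)\neq\emptyset$ for all $v\notin S'$ and all $t\in L(k_v)$.

Now choose $t\in L(k)$ with $Z_{x,t}$ smooth, such that $t\in O_v$ for $v\in S$ and $t$ is close to $t_1$ for $v\in S'\setminus S$. For $v\in S$, the fibre $\pi_x^{-1}(t)$ meets $N_v$. For $v\in S'\setminus S$, the implicit function theorem at $w$ gives a $k_v$-point of $Z_{x,t}$. So $Z_{x,t}$ has points everywhere locally.

By hypothesis $Z_{x,t}$ has a $k$-point, and by Theorem \ref{input}(ii) it satisfies weak approximation. Its open subset $\pi_x^{-1}(t)\subset X$ therefore has a $k$-point which lies in $N_v$ for all $v\in S$.
\end{proof}

Theorem \ref{A} follows from Theorem \ref{transfer} and Theorem \ref{input}(i).

\begin{remark}
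Morgan and Skorobogatov \cite{MS} deduce the hypothesis of Theorem \ref{transfer} for $n=8$ from the finiteness of the Tate--Shafarevich groups of Jacobians of curves of genus $2$ over number fields. That finiteness thus implies Conjecture \ref{conj} for $n=8$. It is not assumed below.
\end{remark}

\section{Intersections of three quadrics in $\bbP^8$}

\begin{theorem}\label{eight}
Theorem \ref{B} holds for $n=8$.
\end{theorem}

The following definition and Claims \ref{return} and \ref{chains} use only \eqref{H}. We shall need them for $n=7$ as well.

Let $P$ be the variety of pairs $(x,w)$ with $x\in X$ and $w\in\bbP(T_x)$ such that $\sigma_x$ is defined and smooth at $w$. Let $U\subset X\times X$ be the open set of pairs $(x,y)$ such that $\pi_x$ is defined and smooth at $y$. The maps $\sigma_x$ and $\pi_x$ give smooth morphisms from $P$ and $U$ to $X\times\bbP(W)$. Their fibre product is
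$$M=\{(x,w,y):(x,w)\in P,\ (x,y)\in U,\ \sigma_x(w)=\pi_x(y)\},$$
and the projection $M\to X\times X$ is smooth. For a field $K\supset k$, call an ordered pair $(x,y)\in X(K)^2$ a \emph{step} if it lifts to $M(K)$. The steps over $k_v$ form an open subset of $X(k_v)^2$.

\begin{claim}\label{return}
Let $K$ be a completion of $k$, or a field $F((s))$ with $F\supset k$. For every $x\in X(K)$ there is $z\in X(K)$ such that both $(x,z)$ and $(z,x)$ are steps.
\end{claim}

\begin{proof}
We first check that $U$ is symmetric. Let $B(x,z)$ be non-zero and span $t$. Then $\pi_x$ fails to be smooth at $z$ exactly when
$$B_\lambda(x,\cdot)=B_\mu(z,\cdot)$$
for some $\lambda\neq0$ with $\lambda(t)=0$ and some $\mu\in W^*$. In such a relation $\mu\neq0$ by \eqref{smooth}, and evaluation at $x$ gives $\mu(t)=0$. So the condition is symmetric in $x$ and $z$.

By Lemma \ref{dominant} we can choose $w$ with $(x,w)\in P(K)$ such that, for $t=\sigma_x(w)$, the variety $Y_t$ is smooth and $\pi_x$ is smooth along $\pi_x^{-1}(t)$. The smooth point $w$ of the integral variety $Z_{x,t}$ is a limit of $K$-points $u\notin\bbP(T_x)$. The points $z=\rho(u)$ tend to $x$ and satisfy $\pi_x(z)=t$. Hence each $(x,z)$ is a step.

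We also have $(z,x)\in U$ and $\pi_z(x)=t$. The map $P(K)\to X(K)\times\bbP(W)(K)$ is open, and its image contains $(x,t)$. So the image contains $(z,t)$ when $z$ is close to $x$, and then $(z,x)$ is a step.
\end{proof}

\begin{claim}\label{chains}
For almost all $v$, any point of $X(k_v)$ can be reached from any other by a chain of four steps.
\end{claim}

\begin{proof}
If $(x,y)$ is the generic point of $X\times X$, then $t=\pi_x(y)$ is generic over $k(x)$. By Lemma \ref{general}, the generic fibre of $M\to X\times X$ is thus a non-empty open subset of a smooth complete intersection of dimension $n-6\geq1$. It is geometrically integral.

Let $M_4=M\times_XM\times_XM\times_XM$ be the variety of chains of length four. The morphism $M_4\to X\times X$ given by the two ends is smooth. We verify the hypothesis of Lemma \ref{split} at an arbitrary scheme point $(x,y)$, with residue field $F$.

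Let $M_x$ be the fibre over $x$ of the first projection $M\to X$, and $M^y$ the fibre over $y$ of the second. These are smooth $F$-schemes. By Claim \ref{return} both have $F((s))$-points. Since $F$ is algebraically closed in $F((s))$, they have geometrically integral components $A\subset M_x$ and $A'\subset M^y$. The remaining projections $A\to X_F$ and $A'\to X_F$ are smooth, hence dominant.

Consider the chains from $x$ to $y$ whose first link lies in $A$ and whose last link lies in $A'$. They form an open subset of the fibre of $M_4$. Recording these two links and the middle point maps this subset to $A\times X_F\times A'$. The generic fibre of this map is a product of two base changes of the generic fibre of $M\to X\times X$. It is therefore geometrically integral, and so is the base. Its closure is the required component.
\end{proof}

For a finite set $S$ of places, let $\Omega_S$ be the closure of $X(k)$ in $\prod_{v\in S}X(k_v)$.

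\begin{claim}\label{propagate}
Let $n=8$. If $(x_v)\in\Omega_S$ and $(x_v,y_v)$ is a step for each $v\in S$, then $(y_v)\in\Omega_S$.
\end{claim}

\begin{proof}
Lift the steps to points $(x_v,w_v,y_v)\in M(k_v)$. By Lemma \ref{move} there is $x\in X_0(k)$ close to all the $x_v$. By weak approximation on $\bbP(T_x)$ there is $w\in\bbP(T_x)(k)$ with $(x,w)$ close to all the $(x_v,w_v)$. By Lemmas \ref{dominant} and \ref{general}, we may also require that $Z_{x,t}$ be smooth, where $t=\sigma_x(w)$.

The pair $(x,t)$ is close to $(x_v,\pi_{x_v}(y_v))$, and $U\to X\times\bbP(W)$ is smooth. So $\pi_x^{-1}(t)$ has a $k_v$-point $y'_v$ close to $y_v$. The variety $Z_{x,t}$ contains the $k$-point $w$, and hence satisfies weak approximation by Theorem \ref{input}(ii). There is thus a $k$-point of $\pi_x^{-1}(t)$ close to all the $y'_v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{eight}]
Let $S_0$ consist of the archimedean places and the exceptional places of Claim \ref{chains}. Put $\Omega=\Omega_{S_0}$. Let $S\supset S_0$ be finite and let $(x_v)\in\Omega_S$.

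For $v\in S_0$, Claim \ref{return} gives a chain $x_v,z_v,x_v,z_v,x_v$ of four steps. Since being a step is an open condition, its last point may be replaced by any point of a neighbourhood $N_v$ of $x_v$. For $v\in S\setminus S_0$, every point of $X(k_v)$ is reached from $x_v$ in four steps. Four applications of Claim \ref{propagate} now give
$$\prod_{v\in S_0}N_v\times\prod_{v\in S\setminus S_0}X(k_v)\ \subset\ \Omega_S .$$
Taking $S=S_0$ shows that the closed set $\Omega$ is open. For any $S$, the projection $\Omega_S\to\Omega$ is surjective by compactness. The inclusion above then shows that $\Omega_S=\Omega\times\prod_{v\in S\setminus S_0}X(k_v)$. As $S$ is arbitrary, the theorem follows.
\end{proof}

\section{Intersections of three quadrics in $\bbP^7$}

\begin{theorem}\label{seven}
Theorem \ref{B} holds for $n=7$.
\end{theorem}

The smooth varieties $Z_{x,t}$ are now quartic del Pezzo surfaces. A rational point on such a surface does not ensure weak approximation, so we have to control the determinant of the pencil.

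\begin{claim}\label{irreducible}
Let $x\in X_0(k)$, let $w$ be the generic point of $\bbP(T_x)$, and put $t=\sigma_x(w)$. Then the determinant of the pencil defining $Z_{x,t}$ is an irreducible binary quintic over $k(w)$.
\end{claim}

\begin{proof}
The generic fibre of $\sigma_x$ is geometrically integral by Lemma \ref{general}, so $k(t)$ is algebraically closed in $k(w)$. It is therefore enough to prove irreducibility over $k(t)$. In the flag variety $\{(\lambda,t):\lambda(t)=0\}$, let $\Sigma$ be the zero scheme of the determinant of $Q_\lambda$ on $E_{x,t}$. It is a divisor by Lemma \ref{fibres}(i). We show that $\Sigma$ is integral over $\bar k$, by projecting it to $\bbP(W^*)$.

By \eqref{H} and Lemma \ref{net}(iii), the curve $\Delta=0$ is smooth. So $\Delta$ is irreducible, of degree $8$. Let $\Delta_x(\lambda)$ be the determinant of $Q_\lambda$ on $T_x$. Lemma \ref{net} also applies to $F_x\subset\bbP(T_x)$. It shows that $\Delta_x$ is a non-zero quartic, and that $Q_\lambda$ has corank at least $2$ on $T_x$ for only finitely many $\lambda$.

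Suppose that $\Delta(\lambda)\neq0$. Then $Q_\lambda$ is non-degenerate on $H_{x,\lambda}$. Let $N_\lambda\subset H_{x,\lambda}$ be the two-dimensional orthogonal complement of $T_x$. The spaces $E_{x,t}$ with $\lambda(t)=0$ are the hyperplanes $u^\perp$ with $u\in\bbP(N_\lambda)$. Up to a unit, the determinant of $Q_\lambda$ on $u^\perp$ is $Q_\lambda(u)$. Hence the fibre of $\Sigma$ over $\lambda$ is the zero scheme of the binary form $Q_\lambda|_{N_\lambda}$.

At the generic $\lambda$ we have $H_{x,\lambda}=T_x\perp N_\lambda$. The discriminant of the binary form is then $\Delta\Delta_x$ up to constants and squares. This is not a square, because $\Delta$ does not divide $\Delta_x$. So exactly one component of $\Sigma$ dominates $\bbP(W^*)$, and it has multiplicity one.

Any other component is the inverse image of an irreducible curve $\Gamma\subset\bbP(W^*)$. Suppose first that $\Gamma$ is not the curve $\Delta=0$. Then $N_\lambda$ is totally isotropic for general $\lambda\in\Gamma$. It thus lies in $T_x$, and in the kernel of $Q_\lambda$ on $T_x$. We have seen that this happens for only finitely many $\lambda$, a contradiction. Suppose next that $\Gamma$ is the curve $\Delta=0$, and take $t$ with $Y_t$ smooth. Then the non-zero quintic determinant of $Z_{x,t}$ has eight distinct zeros, which is absurd.
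\end{proof}

\begin{proof}[Proof of Theorem \ref{seven}]
Let $x\in X_0(k)$. Consider the points $w\in\bbP(T_x)(k)$ for which $Z_{x,\sigma_x(w)}$ is smooth and has irreducible determinant. By Claim \ref{irreducible} they contain a Hilbert subset. By Ekedahl's theorem \cite{Ek} they are therefore dense in $\prod_{v\in S}\bbP(T_x)(k_v)$, for every finite set $S$.

In the proof of Claim \ref{propagate}, choose $w$ among these points. Theorem \ref{input}(ii) then applies to $Z_{x,t}$, so that claim holds for $n=7$ as well. The proof of Theorem \ref{eight} now goes through unchanged. This finishes the proof of Theorem \ref{B}.
\end{proof}

\end{document}
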